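\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3.4cm, right=3.4cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dom}{\mathcal D}
\newcommand{\obs}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bsym}{\mathbf B_{\mathrm{sym}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
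\numberwithin{equation}{section}

\begin{document}

\title[Marked lengths of symmetric analytic open billiards]
{A short proof of Marked Length Spectral determination for symmetric
analytic open billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar billiards outside finitely many strongly convex
analytic obstacles, under the non-eclipse condition. De Simoi, Kaloshin
and Leguil proved that, when one pair of obstacles has two axes of
symmetry, a generic table is determined by its Marked Length Spectrum.
We give a short proof, valid for every such table. It replaces the
asymptotic expansions of earlier proofs by an exact variational formula
for the lengths of one sequence of periodic orbits.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A particle bouncing elastically among $m\ge3$ convex obstacles in the
plane usually leaves for infinity. If no line meets three obstacles,
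the trajectories that stay forever are classified by the order in which
they visit the obstacles. Each periodic trajectory is thus named by a
finite word, and the function that sends the word to the length of the
trajectory is the \emph{Marked Length Spectrum}. We are interested in
recovering the obstacles from this function.

De Simoi, Kaloshin and Leguil~\cite{DKL} solved this problem for
generic analytic tables in which one pair of obstacles has two axes of
symmetry. The purpose of this article is to give a short proof of their
theorem. We begin with the work that surrounds it.\medskip

\textbf{Determination by marked lengths.} Otal~\cite{O} and
Croke~\cite{Cr} showed that the marked lengths of closed geodesics
determine a negatively curved closed surface. Finamore and
Leguil~\cite{FL} adapted Otal's method to Sinai billiards with finite
horizon, using a spectrum enriched by paths that slide along the
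obstacles. In an open billiard, whole arcs of the boundary are never
hit by a periodic orbit, which is the reason for assuming
analyticity.\medskip

\textbf{Analytic domains with two symmetries.} For convex analytic
tables with the symmetries of an ellipse, Colin de
Verdi\`ere~\cite{CdV} recovered the Taylor series of the boundary from
the Birkhoff Normal Form of an elliptic orbit of period two.
Zelditch~\cite{Z} obtained a corresponding result for the Laplace
spectrum. The passage from the normal form to the boundary works
equally well at a hyperbolic orbit. There, however, no other periodic
orbit stays close to the given one, and the difficulty is to extract
the normal form from lengths.\medskip

\textbf{Open dispersing billiards.} B\'alint, De Simoi, Kaloshin and
Leguil~\cite{BDKL} considered periodic orbits that bounce many times
between two obstacles and once on a third. In~\cite{DKL}, the Lyapunov
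exponents of these orbits are first recovered from the spectrum. They
yield a series in the monomials $n^q\lambda^{np}$, where $n$ counts the
bounces and $\lambda$ is a multiplier of the orbit of period two. The
coefficients mix the normal form with a gluing map that describes the
third obstacle. The two are separated by an infinite sequence of linear
systems, invertible when the first Birkhoff invariant is not zero, and
a further computation fixes a scale parameter.

Osterman~\cite{Os} expands instead the lengths of a two-parameter
family of orbits. For three obstacles, with no symmetry or genericity
assumption, he recovers the normal form and the gluing map from the
resulting series in four variables. He also proves that two obstacles
and the spectrum determine the third. Together with Colin de
Verdi\`ere's argument, his results already allow one to remove the
genericity assumption when $m=3$.\medskip

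\textbf{The present proof and its sources.} We write the length of the
$n$-th orbit exactly, as the minimum of a convex function of one
variable (Proposition~\ref{p:length}). Two tables are then compared by
the intermediate value theorem (Proposition~\ref{p:compare}). These two
steps are the contribution of this article. They make Lyapunov
exponents, the gluing map and the series above unnecessary.

The choice of orbits and their description in Birkhoff coordinates come
from~\cite{BDKL,DKL}, and lengths are computed in such coordinates
in~\cite{Os}. Proposition~\ref{p:pair} is the hyperbolic form of Colin
de Verdi\`ere's observation. The last-segment argument in
Proposition~\ref{p:other} appears in a remark at the end
of~\cite[Section~6]{DKL} and in~\cite{Os}. We prove both propositions
in full. The term $t\log t-t$ in our formula is familiar from action
integrals near saddles of integrable systems~\cite{DMT,DV}, and convex
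duality between minimal actions and normal forms is well known in the
elliptic case~\cite{Si}.

\section{Definitions and statement of the result}\label{s:def}

A \emph{table} is a set $\dom=\R^2\setminus\bigcup_{i=1}^m\obs_i$,
$m\ge3$, where the \emph{obstacles} $\obs_i$ are disjoint compact
convex sets bounded by real analytic curves of positive curvature. We
always impose the following condition.\medskip

\noindent\textsc{Non-eclipse condition:} no obstacle meets the convex
hull of two others. In particular, no line meets three
obstacles.\medskip

Let $\Upsilon_i$ parametrize $\partial\obs_i$ by arc length, with
either orientation. A collision at $\Upsilon_i(s)$ with outgoing unit
velocity $v$ has coordinates $(s,r)$, where
$r=\langle v,\Upsilon_i'(s)\rangle$. It is \emph{perpendicular} if
$r=0$. The billiard map $\cF\colon(s,r)\mapsto(s',r')$ sends a
collision to the next one, when there is one. Time reversal
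$\cI(s,r)=(s,-r)$ satisfies $\cI\circ\cF\circ\cI=\cF^{-1}$. If
$h(s,s')$ is the distance between the two points of collision, then
\begin{equation}\label{e:gen}
r=-\partial_1h(s,s'),\qquad r'=\partial_2h(s,s').
\end{equation}
We write $H$ for the same distance regarded as a function of $(s,r)$.
Then
\begin{equation}\label{e:exact}
dH=\cF^*(r\,ds)-r\,ds,
\end{equation}
so $\cF$ preserves $ds\wedge dr$.

A collision is \emph{trapped} if all its forward and backward iterates
exist. Its \emph{itinerary} is the sequence, indexed by $\Z$, of the
labels of the obstacles hit. A sequence is \emph{admissible} if
consecutive symbols are different, and a finite word is admissible if
its periodic repetition is. By Theorem~\ref{t:coding} below, an
admissible word $w$ names exactly one periodic orbit.

\begin{defi}
The \emph{Marked Length Spectrum} of $\dom$ is the function $\cL$ that
assigns to each admissible word $w$ the length $\cL(w)$ of its orbit.
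\end{defi}

For instance, $\cL(ij)=2\operatorname{dist}(\obs_i,\obs_j)$.

\subsection{Spectral determination}

\begin{defi}
The class $\bsym(m)$ consists of the tables with $m$ obstacles for
which the reflection in the line containing the orbit $(12)$ preserves
$\obs_1$ and $\obs_2$, while the reflection in the perpendicular
bisector of this orbit exchanges them.
\end{defi}

By analyticity, it is equivalent to ask, as in~\cite{DKL}, that the
jets of the curvature at the two ends of $(12)$ be even and equal. No
symmetry is required of the other obstacles. For $3\le i\le m$ and
$n\ge1$, consider the word of length $2n$
\[
w_n^i=(i\,2\,\underbrace{12\,12\cdots12}_{2n-2}).
\]
Objects attached to a second table will carry a tilde.

\begin{mainthm}
Let $m\ge3$. If $\dom,\wt\dom\in\bsym(m)$ have the same Marked Length
Spectrum, then an isometry of the plane maps $\obs_i$ onto
$\wt\obs_i$ for every $i$. In fact, it is enough to assume that
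\begin{itemize}
\item[(a)] for each $i\ge3$, $\cL(w_n^i)=\wt\cL(w_n^i)$ for infinitely
many $n$;
\item[(b)] for each $i\ge4$, $\cL(3i)=\wt\cL(3i)$.
\end{itemize}
\end{mainthm}

\begin{remark}
The Main Theorem of~\cite{DKL} concerns the spaces
$\bsym(m,\delta)\subset\bsym(m)$ of tables whose boundaries have
parametrizations analytic in a complex strip of half-width $\delta$. It
asserts spectral determination within an open and dense subset
$\bsym^*(m,\delta)$. The statement above gives this with
$\bsym^*(m,\delta)=\bsym(m,\delta)$, for all $m\ge3$ and $\delta>0$.
\end{remark}

\subsection{Idea of the proof}

We encode the normal form of the orbit $(12)$ by an analytic function
$W$ of one variable, and show that for large $n$
\[
\cL(w_n^i)=\min_{0<t<n^{-2}}\big[\,2nW(t)+S(t)+t\log t-t\,\big].
\]
The obstacle $\obs_i$ enters only through the analytic function $S$,
which we never need to compute. If two tables give the same minimum,
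the two graphs meet between the minimizers, so $2n(\wt W-W)+(\wt S-S)$
has an exponentially small positive zero. This can happen for
infinitely many $n$ only if $\wt W=W$ and $\wt S=S$. Finally, $W$
determines the symmetric pair, and the minimizers locate infinitely
many points of $\partial\obs_i$.

\subsection{Organization of the paper}

There are four steps.
\begin{description}
\item[Step 1] the length of one flight in Birkhoff coordinates
(Section~\ref{s:bnf});
\item[Step 2] the variational formula for $\cL(w_n^i)$
(Section~\ref{s:length});
\item[Step 3] the comparison of two tables (Section~\ref{s:compare});
\item[Step 4] the recovery of the obstacles (Section~\ref{s:geometry}).
\end{description}

\subsection{Classical results}

We use three standard facts, which are also the starting point
of~\cite{DKL,Os}. The first is the formula for the differential of the
billiard map~\cite[(2.26)]{CM}. Away from tangential collisions, $\cF$
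is a local analytic diffeomorphism, and in our coordinates
\begin{equation}\label{e:DF}
D\cF=\pm\begin{pmatrix}
(H\cK+\nu)/\nu' & H/(\nu\nu')\\
H\cK\cK'+\cK\nu'+\cK'\nu & (H\cK'+\nu')/\nu
\end{pmatrix}.
\end{equation}
Here $\cK,\cK'>0$ are the curvatures at the two collisions,
$\nu=\sqrt{1-r^2}$, $\nu'=\sqrt{1-r'^2}$, and the sign depends on the
orientations. We only need to know that the four entries have the same
sign. Thus $\cF$ sends curves of nonnegative slope $dr/ds$ to curves of
positive slope.

\begin{theorem}[Symbolic coding; see~\cite{Mor,PS}]\label{t:coding}
The itinerary map is a homeomorphism from the set of trapped collisions
onto the set of admissible sequences with the product topology. No
trapped collision is tangential.
\end{theorem}

For an analytic germ $\chi$ at $0\in\R$, define the area-preserving map
\[
N_\chi(\xi,\eta)=\big(e^{-\chi(\xi\eta)}\xi,\;e^{\chi(\xi\eta)}\eta\big).
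\]

\begin{theorem}[Moser~\cite{Mos}]\label{t:moser}
Let $F$ be a real analytic area-preserving germ fixing $0\in\R^2$, with
eigenvalues $0<\lambda<1<\lambda^{-1}$. There are a real analytic germ
$\Phi$ fixing $0$, with $\det D\Phi\equiv1$, and a real analytic germ
$\chi$, with $\chi(0)=-\log\lambda$, such that
$F\circ\Phi=\Phi\circ N_\chi$.
\end{theorem}

\section{The Birkhoff Normal Form at the symmetric orbit}\label{s:bnf}

Let $\dom\in\bsym(m)$. After an isometry, the orbit $(12)$ lies on the
horizontal axis and is centered at the origin, with $\obs_1$ on the
left. From now on all tables are in this position. Choose the
parametrizations
\[
\Upsilon_1(s)=(-X(s),Y(s)),\qquad \Upsilon_2(s)=(X(s),Y(s)),
\]
where $X$ is even, $Y$ is odd and, near $s=0$,
\begin{equation}\label{e:XY}
X(s)=\tfrac12\ell+\tfrac12\cK s^2+O(s^4),\qquad Y'=\sqrt{1-X'^2}.
\end{equation}
Here $\ell$ is the distance between the two obstacles and $\cK$ is the
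curvature at the ends of $(12)$. We write $O_j$ for terms of order at
least $j$ at the origin. Flights from $\obs_1$ to $\obs_2$ and from
$\obs_2$ to $\obs_1$ have the same generating function,
\begin{equation}\label{e:h}
\begin{split}
h(s,s')&=\sqrt{(X(s)+X(s'))^2+(Y(s)-Y(s'))^2}\\
&=\ell+\frac{\cK}{2}(s^2+s'^2)+\frac{(s-s')^2}{2\ell}+O_4.
\end{split}
\end{equation}
Near the orbit $(12)$, both are therefore described by a single map $F$
of the $(s,r)$-plane. It fixes the origin, and~\eqref{e:gen} gives
\[
DF(0)=\begin{pmatrix}1+\ell\cK&\ell\\ \ell\kappa^2&1+\ell\cK\end{pmatrix},
\qquad \kappa=\sqrt{\cK^2+2\cK/\ell}.
\]
The eigenvalues are $\lambda=1+\ell\cK-\ell\kappa\in(0,1)$ and
$\lambda^{-1}$, with eigenvectors $(1,-\kappa)$ and $(1,\kappa)$.

Take $\Phi$ and $\chi$ from Theorem~\ref{t:moser}. We call the
components $\xi,\eta$ of $\Phi^{-1}$ \emph{Birkhoff coordinates}, and
regard them, as well as $E=\xi\eta$, as functions of $(s,r)$. The maps
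$(\xi,\eta)\mapsto(a\xi,\eta/a)$, $a\neq0$, commute with $N_\chi$.
Composing $\Phi$ with one of them, we arrange that
\begin{equation}\label{e:lin}
s=\alpha(\xi+\eta)+O_2,\qquad r=\alpha\kappa(\eta-\xi)+O_2,
\qquad \alpha=(2\kappa)^{-1/2}.
\end{equation}
Any such choice of $\Phi$ will do. Define $W$ by $W(0)=\ell$ and
$W'=\chi$. Then
\begin{equation}\label{e:nf}
\xi\circ F=e^{-W'(E)}\xi,\qquad \eta\circ F=e^{W'(E)}\eta,\qquad
E\circ F=E,
\end{equation}
and
\begin{equation}\label{e:first}
W(0)=\ell,\qquad \cosh W'(0)=1+\ell\cK.
\end{equation}

For a function $u$ of one variable, put $\wh u(t)=u(t)-tu'(t)$, so that
$\wh u{}'(t)=-tu''(t)$.

\begin{lemma}\label{l:flight}
There is an analytic function $V$ such that, near the origin,
\begin{equation}\label{e:flight}
r\,ds=\eta\,d\xi+dV,\qquad H=V\circ F-V+\wh W(E).
\end{equation}
\end{lemma}

\begin{proof}
The form $r\,ds-\eta\,d\xi$ is closed because $\det D\Phi=1$. Let $V$
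be a primitive. By~\eqref{e:nf},
\[
F^*(\eta\,d\xi)-\eta\,d\xi=-EW''(E)\,dE=d\big(\wh W(E)\big).
\]
By~\eqref{e:exact}, the two sides of the second identity then have the
same differential. Both equal $\ell$ at the origin.
\end{proof}

Fix a small open disc $\cU$ around the origin of the $(s,r)$-plane on
which~\eqref{e:nf} and~\eqref{e:flight} hold, $\xi$ and $\eta$ are
bounded, and $W'(E)>0$. By~\eqref{e:lin} we may also require that, in
$\cU$, the curve $\{\eta=0\}$ have negative slope and the curve
$\{\xi=0\}$ positive slope. We say that a collision lies in $\cU$ if it
occurs on $\obs_1$ or $\obs_2$ and its coordinates belong to $\cU$.

\section{Lengths of periodic orbits near the separatrices}\label{s:length}

Fix $i\ge3$ and write $w_n=w_n^i$. Let $x_n(j)$, $j\in\Z$, be the
collisions of the orbit $w_n$, with $x_n(0)$ on $\obs_i$. Let
$x_\infty(j)$ be those of the orbit with itinerary
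$(\cdots1212\,i\,2121\cdots)$, again with $x_\infty(0)$ on $\obs_i$.
These itineraries are invariant under $j\mapsto-j$, so
Theorem~\ref{t:coding} gives
\begin{equation}\label{e:pal}
x_n(-j)=\cI(x_n(j))\qquad(1\le n\le\infty).
\end{equation}
Hence $x_\infty(0)$, $x_n(0)$ and the midpoint $x_n(n)=x_n(-n)$ are
perpendicular collisions. Write
\[
x_n(n)=(s_n,0),
\]
and note that $s_n\ne0$, since the orbit is not $(12)$. Continuity of
the coding shows that $x_n(0)\to x_\infty(0)$ and $s_n\to0$.
By~\eqref{e:lin},
\begin{equation}\label{e:Es}
E(s,0)=\tfrac12\kappa s^2+O(s^3).
\end{equation}
Thus $E_n:=E(s_n,0)$ is defined and positive for large $n$, and tends
to zero.

\begin{prop}\label{p:length}
There is an analytic germ $S$ at $0$, independent of $n$, with the
following property. For all large $n$ we have $0<E_n<\lambda^n$, the
function
\[
G_n(t)=2nW(t)+S(t)+t\log t-t,\qquad 0<t<n^{-2},
\]
has $E_n$ as its unique minimizer, and $\cL(w_n)=G_n(E_n)$.
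\end{prop}

\begin{proof}
By continuity of the coding, there is $k\ge1$ such that a trapped
collision lies in $\cU$ whenever its itinerary has only the symbols $1$
and $2$ at the places $|j|<k$. Therefore
\[
x_\infty(j)\in\cU\quad(|j|\ge k),\qquad
x_n(j)\in\cU\quad(k\le j\le 2n-k).
\]
We cut the orbit $w_n$ at the times $k$ and $2n-k$.\smallskip

\emph{The arcs of entry and exit.} Let $\Sigma$ be a short open arc of
perpendicular collisions on $\obs_i$ containing $x_\infty(0)$. Set
\[
\Gamma_\inn=\cF^k(\Sigma),\qquad
\Gamma_\out=\cF^{-k}(\Sigma)=\cI(\Gamma_\inn).
\]
These are analytic arcs in $\cU$. By~\eqref{e:DF} the first has
positive slope, so the second has negative slope.

Along the forward orbit of $x_\infty(k)$, the coordinate $\eta$ is
bounded and is multiplied at each step by the same number
$e^{W'(E)}>1$. So $\eta=0$ at $x_\infty(k)$, and $\xi\ne0$ there since
this point is not the origin. The slopes show that $\Gamma_\inn$ is
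transverse to $\{\eta=0\}$. Hence, at $x_\infty(k)$, we have $E=0$ and
the form $dE=\xi\,d\eta$ does not vanish on $\Gamma_\inn$. The same
argument applies to $\Gamma_\out$ at $x_\infty(-k)$, with time reversed
and $\xi,\eta$ exchanged. After shortening $\Sigma$, the function $E$
is thus an analytic coordinate on both arcs, and there are analytic
functions $A,B$ near $0$, determined up to additive constants, with
\begin{equation}\label{e:arcs}
|\xi|=e^{-A'(E)}\ \text{ on }\Gamma_\inn,\qquad
|\eta|=e^{-B'(E)}\ \text{ on }\Gamma_\out.
\end{equation}

\emph{The two outer pieces.} On $\Gamma_\inn$, let $\tau_\inn$ be the
total length of the preceding $k$ flights. On $\Gamma_\out$, let
$\tau_\out$ be that of the following $k$ flights. Since $r=0$ on
$\Sigma$, summing~\eqref{e:exact} gives $d\tau_\inn=r\,ds$ and
$d\tau_\out=-r\,ds$. By~\eqref{e:arcs},
\begin{align*}
\eta\,d\xi&=E\,d\log|\xi|=d\big(\wh A(E)\big)&&\text{on }\Gamma_\inn,\\
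\eta\,d\xi&=dE-E\,d\log|\eta|=d\big(E-\wh B(E)\big)&&\text{on }\Gamma_\out.
\end{align*}
As $r\,ds=\eta\,d\xi+dV$, we can choose the constants in $A$ and $B$ so
that
\begin{equation}\label{e:outer}
\tau_\inn=V+\wh A(E),\qquad \tau_\out=-V+\wh B(E)-E.
\end{equation}

\emph{The whole orbit.} Define
\[
S=A+B-2kW,\qquad U_n=2nW+S=A+(2n-2k)W+B.
\]
For large $n$ we have $x_n(0)\in\Sigma$, hence $x_n(k)\in\Gamma_\inn$
and $x_n(2n-k)\in\Gamma_\out$. Between these collisions the orbit stays
in $\cU$, so $E$ keeps the value $E_n$. Add the two
lengths~\eqref{e:outer} to the $2n-2k$ intermediate lengths given
by~\eqref{e:flight}. The terms containing $V$ cancel, and we get
\begin{equation}\label{e:sum}
\cL(w_n)=\wh U_n(E_n)-E_n=U_n(E_n)-E_nU_n'(E_n)-E_n.
\end{equation}
At $x_n(2n-k)$, equations~\eqref{e:nf} and~\eqref{e:arcs} give
\[
|\xi|=e^{-A'(E_n)-(2n-2k)W'(E_n)},\qquad |\eta|=e^{-B'(E_n)}.
\]
The product of these numbers is $E_n$, so
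\begin{equation}\label{e:close}
\log E_n=-U_n'(E_n).
\end{equation}
This says that $G_n'(E_n)=0$, and it turns~\eqref{e:sum} into
$\cL(w_n)=G_n(E_n)$. Since $E_n\to0$, it also gives
$\log E_n=(2+o(1))\,n\log\lambda$, so $E_n<\lambda^n<n^{-2}$ for large
$n$. Finally, on $(0,n^{-2})$,
\[
G_n''(t)=2nW''(t)+S''(t)+1/t\ge n^2-O(n)>0
\]
for large $n$. The critical point $E_n$ is therefore the unique
minimizer.
\end{proof}

\section{Marked lengths and Birkhoff invariants}\label{s:compare}

\begin{prop}\label{p:compare}
Let $\dom,\wt\dom\in\bsym(m)$, each with any choice of Birkhoff
coordinates, and fix $i\ge3$. If $\cL(w_n^i)=\wt\cL(w_n^i)$ for
infinitely many $n$, then $W=\wt W$, and $E_n=\wt E_n$ for all large
$n$.
\end{prop}

\begin{proof}
Put $u=\wt W-W$ and $v=\wt S-S$. Let $n$ run through the large integers
for which the lengths agree. By Proposition~\ref{p:length}, $G_n$ and
$\wt G_n$ have the same minimum value. Their difference
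$\wt G_n-G_n=2nu+v$ is thus nonnegative at $E_n$ and nonpositive at
$\wt E_n$. By the intermediate value theorem there is $t_n$ with
\[
2n\,u(t_n)+v(t_n)=0,\qquad 0<t_n<\mu^n,\qquad
\mu=\max(\lambda,\wt\lambda)<1.
\]
Suppose that $u\not\equiv0$. Then $g=-v/u$ is meromorphic at $0$, and
$g(t_n)=2n$ for large $n$. So $g$ is unbounded and has a pole at $0$.
But then $2n=|g(t_n)|\ge c/t_n\ge c\mu^{-n}$ for some $c>0$ and
arbitrarily large $n$, which is false.

Hence $u\equiv0$. Now $v$ vanishes at the points $t_n\to0$, so
$v\equiv0$. Thus $G_n=\wt G_n$ for all large $n$, and the minimizers
coincide.
\end{proof}

\section{Recovering the obstacles from the Marked Length Spectrum}
\label{s:geometry}

We will use analyticity in the following form: \emph{two obstacles
whose boundaries have infinitely many common points are equal}. Indeed,
the accumulation points of the intersection form a nonempty closed set.
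Near such a point, a local analytic equation of either curve vanishes
identically on the other. The set is therefore open in both curves,
which are connected.

\subsection{The symmetric pair}

\begin{prop}\label{p:pair}
If $\dom,\wt\dom\in\bsym(m)$ and $W=\wt W$, then $\obs_1=\wt\obs_1$ and
$\obs_2=\wt\obs_2$.
\end{prop}

\begin{proof}
By~\eqref{e:XY} and analyticity, it suffices to show that $X=\wt X$
near $0$. By~\eqref{e:first}, the two tables have the same $\ell$ and
$\cK$. Since $X$ and $\wt X$ are even, if they differ then
\[
\wt X(s)-X(s)=cs^{2p}+O(s^{2p+2}),\qquad c\ne0,\quad p\ge2.
\]
Put $q=2p-1$, $N=N_{W'}$ and $M=\Phi^{-1}\circ\wt F\circ\Phi$, and let
$\Lambda=\operatorname{diag}(\lambda,\lambda^{-1})$. We compute in two
ways the coefficient $C$ of $\xi^p\eta^{p-1}$ in the first component of
$M-N$.\smallskip

\emph{From the geometry.} By~\eqref{e:XY}, $\wt Y-Y=O(s^{2p+1})$,
so~\eqref{e:h} gives
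\[
\wt h(s,s')=h(s,s')+c(s^{2p}+s'^{2p})+O_{q+2}.
\]
By~\eqref{e:gen}, the right-hand side without its remainder generates
$J\circ F\circ J$, where $J(s,r)=(s,r+2pc\,s^q)$. As
$\partial_1\partial_2h(0,0)\neq0$, the implicit function theorem yields
$\wt F=J\circ F\circ J+O_{q+1}$. By~\eqref{e:lin},
\[
\Phi^{-1}\circ J\circ\Phi=\id+R+O_{q+1},\qquad
R(\xi,\eta)=2pc\,\alpha^{2p}(\xi+\eta)^q\,(-1,1).
\]
Hence $M-N=\Lambda R+R\circ\Lambda+O_{q+1}$, and
\[
C=-4p\lambda c\,\alpha^{2p}\binom{q}{p}\ne0.
\]

\emph{From the conjugacy.} The germ $\Psi=\Phi^{-1}\circ\wt\Phi$
preserves area, is tangent to the identity by~\eqref{e:lin}, and
satisfies $M\circ\Psi=\Psi\circ N$ because $W=\wt W$. Consider any germ
with these three properties, of the form $\Psi=\id+Q+O_{j+1}$, where
$2\le j\le q$ and $Q$ is homogeneous of degree $j$, possibly zero. The
conjugacy equation gives
\begin{equation}\label{e:hom}
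M-N=Q\circ\Lambda-\Lambda Q+O_{j+1}.
\end{equation}
The operator $Q\mapsto Q\circ\Lambda-\Lambda Q$ multiplies
$(\xi^a\eta^b,0)$ by $\lambda^{a-b}-\lambda$, and $(0,\xi^a\eta^b)$ by
$\lambda^{a-b}-\lambda^{-1}$.

If $j<q$, then $Q$ is in its kernel, because $M-N=O_q$. So either
$Q=0$, or $j=2l+1$ and $Q=(\xi\eta)^l(c_1\xi,c_2\eta)$. In the second
case $\det D\Psi=1$ forces $\operatorname{div}Q=0$, that is,
$c_2=-c_1$. With $\psi(t)=c_1t^l$, the map $N_\psi=\id-Q+O_{j+1}$
preserves area and commutes with $N$. Replacing $\Psi$ by
$\Psi\circ N_\psi$ therefore removes $Q$ and keeps the three
properties. In both cases we can increase $j$ by one.

Starting from $j=2$, we thus reach $j=q$. The operator multiplies
$(\xi^p\eta^{p-1},0)$ by zero, so~\eqref{e:hom} gives $C=0$, a
contradiction.
\end{proof}

\subsection{The remaining obstacles}

Let $\rho$ be the reflection in the horizontal axis.

\begin{prop}\label{p:other}
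Let $\dom,\wt\dom\in\bsym(m)$ satisfy $\obs_1=\wt\obs_1$ and
$\obs_2=\wt\obs_2$, and let $i\ge3$. If $\cL(w_n^i)=\wt\cL(w_n^i)$ for
infinitely many $n$, then $\wt\obs_i=\obs_i$ or
$\wt\obs_i=\rho(\obs_i)$.
\end{prop}

\begin{proof}
Since $F=\wt F$, we can use the same Birkhoff coordinates for both
tables. Replacing $\wt\dom$ by $\rho(\wt\dom)$ preserves the hypotheses
and changes the sign of every $\wt s_n$. We may therefore assume that
there are infinitely many $n$ for which the lengths agree and
$s_n\wt s_n>0$. Take such an $n$, sufficiently large.
Proposition~\ref{p:compare} gives $E(s_n,0)=E(\wt s_n,0)$.
By~\eqref{e:Es}, the analytic function $E(\cdot,0)$ is strictly
monotone on each side of $0$ near $0$. Hence $s_n=\wt s_n$.

The two orbits thus have the same collision at time $n$. Up to time
$2n-1$ they hit only the common obstacles $\obs_1$ and $\obs_2$, so
$x_n(j)=\wt x_n(j)$ for $n\le j\le2n-1$. By~\eqref{e:pal}, each orbit
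covers half of its length between the times $n$ and $2n$. Their last
segments therefore have the same starting point, direction and length.
They end at a common point $z_n\in\partial\obs_i\cap\partial\wt\obs_i$.

The perpendicular collision with $\obs_i$ at $z_n$ is $x_n(0)$, whose
itinerary determines $n$. So the points $z_n$ are distinct, and
$\obs_i=\wt\obs_i$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Place both tables as in Section~\ref{s:bnf}. By~(a) and
Propositions~\ref{p:compare} and~\ref{p:pair}, they have the same first
two obstacles. By Proposition~\ref{p:other},
$\wt\obs_i\in\{\obs_i,\rho(\obs_i)\}$ for every $i\ge3$. Reflecting
$\wt\dom$ if necessary, we get $\wt\obs_3=\obs_3$.

It remains to exclude $\wt\obs_i=\rho(\obs_i)$ for $i\ge4$. The
horizontal axis meets $\obs_1$ and $\obs_2$, so it meets no other
obstacle. If two points $z,z'$ lie strictly on the same side of it,
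then $|z-z'|<|z-\rho(z')|$. Of the two compact sets $\obs_i$ and
$\rho(\obs_i)$, the one on the same side as $\obs_3$ is thus strictly
closer to $\obs_3$ than the other. But (b) says that
$\operatorname{dist}(\obs_3,\wt\obs_i)=\operatorname{dist}(\obs_3,\obs_i)$.
Hence $\wt\obs_i=\obs_i$.
\end{proof}

\section{Conclusions and open questions}

We have shown that every table in $\bsym(m)$ is determined, within this
class, by an arbitrary infinite subsequence of the lengths $\cL(w_n^i)$
for each $i\ge3$, together with $m-3$ lengths of orbits of period two.
The symmetries matter most in Proposition~\ref{p:pair}, where each
Taylor coefficient of $W$ has to determine just one new coefficient of
the boundary. Our argument does not answer the following question, which
goes back to~\cite{DKL}.

\begin{question}
Does spectral determination still hold when one or both symmetries are
dropped?
\end{question}

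The comparison in Section~\ref{s:compare} uses exact equality of
lengths, and suggests a quantitative problem.

\begin{question}
How accurately do finitely many of the lengths $\cL(w_n^i)$, known up to
a small error, determine a table with given analytic bounds?
\end{question}

\end{document}
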